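\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,longtable}
\usepackage[margin=1in]{geometry}
\newcommand\g{\mathfrak g}
\newcommand\f{\mathfrak f}
\newcommand\m{\mathfrak m}
\newcommand\um{\underline{\mathfrak m}}
\newcommand\z{\mathfrak z}
\newcommand\y{\mathfrak y}
\newcommand\K{\mathbb K}
\newcommand\Z{\mathbb Z}
\newcommand\Orb{\mathbb O}
\newcommand\U{\mathcal U}
\newcommand\A{\mathcal A}
\newcommand\D{\mathcal D}
\newcommand\I{\mathcal I}
\newcommand\J{\mathcal J}
\newcommand\Sk{\mathcal S}
\newcommand\Walg{\mathcal W}
\newcommand\Centr{\mathcal Z}
\newcommand\W{\mathbf A}
\newcommand\F{\operatorname{F}}
\newcommand\gr{\operatorname{gr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\id{\operatorname{id}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Mat{\operatorname{Mat}}
\newcommand\Ann{\operatorname{Ann}}
\newcommand\Dim{\operatorname{Dim}}
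\newcommand\VA{\operatorname{V}}
\newcommand\mult{\operatorname{mult}}
\newcommand\codim{\operatorname{codim}}
\newcommand\Goldie{\operatorname{Grk}}
\newcommand\Id{\mathfrak{Id}}
\renewcommand\Pr{\operatorname{Pr}}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title{Endomorphisms of Gelfand--Graev modules and $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Losev's decomposition theorem says that, after completion, the enveloping
algebra of a semisimple Lie algebra is the tensor product of a Weyl algebra
and a finite $W$-algebra $\Walg$. The known proofs go through a quantum
Darboux theorem. We give a short and elementary proof that does not: each of
the two completions is the endomorphism algebra of a free $\Walg$-module of
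countable rank. From this description we also deduce the whole of Losev's
theorem on ideals, including the bound for Goldie ranks.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $\K$ of characteristic zero.

\subsection{$W$-algebras}\label{S:W}
Let $G$ be an adjoint semisimple group with Lie algebra $\g$, and put
$\U:=U(\g)$. Take an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\g$ and let
$\chi\in\g^*$ be the Killing pairing with $e$. Let
$\g=\bigoplus_{i\in\Z}\g(i)$ be the eigenspace decomposition for $\ad h'$,
where $h'\in\g$ is any element (for example, $h$) such that
$$e\in\g(2),\quad h\in\g(0),\quad f\in\g(-2),\quad
\z_\g(e)\subset\bigoplus_{i\geqslant0}\g(i).$$
The form $\omega_\chi(\xi,\eta):=\langle\chi,[\xi,\eta]\rangle$ has kernel
$\z_\g(e)$, so it is symplectic on the graded complement $V:=[\g,f]$. The space
$V$ contains $\g(i)$ for $i<0$, and $\omega_\chi$ pairs its components of degrees
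$i$ and $-2-i$. Hence a lagrangian subspace $\y\subset\g(-1)$ gives a lagrangian subspace
$$\m:=\y\oplus\bigoplus_{i\leqslant-2}\g(i)\subset V.$$
In particular, $\dim G\chi=2\dim\m$. The space $\m$ is the Lie algebra of a
unipotent subgroup $M\subset G$. Its shift
$\m':=\{\xi-\langle\chi,\xi\rangle\mid\xi\in\m\}$ is a Lie subalgebra of $\U$
isomorphic to $\m$.

The {\it generalized Gelfand--Graev module} and the {\it finite $W$-algebra} are
$$Q:=\U/\U\m',\qquad \Walg=U(\g,e):=Q^{\m'}=\End_\U(Q)^{op}.$$
Thus $Q$ is a $(\U,\Walg)$-bimodule, and a $\Walg$-module $N$ gives a
$\U$-module $\Sk(N):=Q\otimes_\Walg N$. Since $\xi-\langle\chi,\xi\rangle$
acts on $Q$ as $\ad\xi$ for $\xi\in\m$, the action of $\m'$ on $Q$ is the
differential of the adjoint action of $M$. So $\Walg=Q^M$.

These objects were studied by Kostant \cite{Ko} for principal $e$ and by Premet
\cite{P1} in general. Premet proved that $\Walg$ is a filtered deformation of the
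algebra of functions on the Slodowy slice $S:=\chi+V^\perp\subset\g^*$.
Skryabin \cite{Sk} proved that $Q$ is free over $\Walg$ and that $\Sk$ is an
equivalence onto the category of Whittaker modules. Gan and Ginzburg \cite{GG}
gave cohomological proofs of Premet's theorem and of the equivalence. None of these
results is assumed below.

\subsection{Main results}\label{S:main}
Let $\A$ be an algebra and $\f\subset\A$ a finite dimensional Lie subalgebra such
that each element of $\A$ is killed by some power of $\ad\f$. The product of
$\A$ extends by continuity to $\A^\wedge_\f:=\varprojlim\A/\A\f^k$. One such pair is
$(\U,\m')$. Another consists of $\W_V(\Walg):=\W_V\otimes\Walg$, where $\W_V$ is
the Weyl algebra of $V$, and of the abelian subalgebra $\um$, which is $\m$
viewed inside $V\subset\W_V$.

Our purpose is to give a simple proof of the decomposition theorem.

\begin{Thm}[Losev, {\cite[Theorem 1.2.1]{L1}}]\label{T:dec}
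There is an isomorphism of topological algebras
$\Phi:\U^\wedge_{\m'}\to\W_V(\Walg)^\wedge_{\um}$ that takes the kernel of the
projection to $\U/\U\m'$ onto the kernel of the projection to
$\W_V(\Walg)/\W_V(\Walg)\um$.
\end{Thm}

(In the statement in \cite{L1} the two quotients are printed with $\m'$ and $\um$
on the left. The quotients that occur in the inverse limits, and in the proof
given there, are the ones above.)

Losev obtains this from an isomorphism of $\hbar$-adic algebras
\cite[Theorem 3.3.1]{L1}, which rests on Fedosov quantization, Luna's slice
theorem and the equivariant Darboux theorem. The shortest later route known to
us lifts $V$ to a Weyl subalgebra of the completed Rees algebra of $\U$ by a
formal Darboux--Weinstein argument, see \cite[Section 2]{L2}, \cite{SX} and
\cite[Section 6]{CW}. To reach Theorem \ref{T:dec} by either route one must then pass to
$\K^\times$-finite vectors, set $\hbar=1$, compare two topologies, and identify the
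second factor with $U(\g,e)$. For minimal $e$ there is an explicit decomposition of a
localization of $\U$, due to Liu \cite{Liu}, see also \cite{P2}.

We need none of these steps. We show that
\begin{equation}\label{e:plan}
\U^\wedge_{\m'}=\End_\Walg(\K[M]\otimes\Walg),\qquad
\W_V(\Walg)^\wedge_{\um}=\End_\Walg(\K[\m]\otimes\Walg).
\end{equation}
Then $\Phi$ is induced by $\exp:\m\to M$. The proof uses only the PBW theorem, the linear
algebra of Subsection \ref{S:W}, and Frobenius reciprocity. The closest
precedent we know for the first equality in (\ref{e:plan}) is in positive characteristic:
by Premet's Morita theorem \cite[Theorem 2.3]{P1}, extended by Topley
\cite{To}, a reduced enveloping algebra is a matrix algebra over a reduced
$W$-algebra.

In \cite{L1} the comparison of ideals in $\U$ and $\Walg$ uses the $\hbar$-adic
isomorphism as well as Theorem \ref{T:dec}. We show that it can be dispensed with there too.
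Let $\Centr$ be the center of $\U$, and define $\iota:\Centr\to\Walg$ by
$\iota(z)=z\cdot1$. Call an ideal $\I\subset\Walg$ {\it admissible} if the
inclusion in (v) below is an equality, and let $\Pr^a(\Walg)$ be the set of admissible
ideals in $\Pr(\Walg)$. The remaining notation is listed in Subsection \ref{S:not}.

\begin{Thm}[Losev, {\cite[Theorem 1.2.2]{L1}}]\label{T:id}
There are maps $\Id(\Walg)\to\Id(\U)$, $\I\mapsto\I^\dagger$, and
$\Id(\U)\to\Id(\Walg)$, $\J\mapsto\J_\dagger$, such that:
\begin{itemize}
\item[(i)] $(\I_1\cap\I_2)^\dagger=\I_1^\dagger\cap\I_2^\dagger$.
\item[(ii)] $(\Ann N)^\dagger=\Ann\Sk(N)$ for every $\Walg$-module $N$.
\item[(iii)] $\iota(\I^\dagger\cap\Centr)=\I\cap\iota(\Centr)$.
\item[(iv)] If $\I\in\Pr(\Walg)$, then $\I^\dagger\in\Pr(\U)$.
\item[(v)] $\VA(\I^\dagger)\supset\overline{G\VA(\I)}$. So
$\VA(\I^\dagger)\supset G\chi$ if $\I$ is proper.
\item[(vi)] Ideals of finite codimension in $\Walg$ are admissible.
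\item[(vii)] The fiber of $\Pr^a(\Walg)\to\Pr(\U)$ over $\J$ is the set of
$\I\in\Pr(\Walg)$ that are minimal primes over $\J_\dagger$ and satisfy
$\dim\VA(\I)\geqslant\dim\VA(\J)-\dim G\chi$. It is finite.
\item[(viii)] If $\J\in\Pr(\U)$ and $\VA(\J)=\overline{G\chi}$, then this fiber is the
set of all minimal primes over $\J_\dagger$. It is nonempty, and its members have
finite codimension.
\item[(ix)] For $\J$ as in (viii), let $\I_1,\ldots,\I_k$ be the prime ideals with
$\I_j^\dagger=\J$. Then
$$\mult\J\geqslant\sum_{j=1}^k\codim_\Walg\I_j\geqslant k\Goldie(\U/\J)^2.$$
\end{itemize}
\end{Thm}

By (ii), our map $\I\mapsto\I^\dagger$ is the one from \cite{L1}. Our treatment of
$\J_\dagger$ is close to that of Ginzburg \cite{Gi}, who used Whittaker reduction
of Harish-Chandra bimodules to reprove the nonemptiness in (viii). We do not
reprove the auxiliary $\hbar$-adic isomorphism (which later papers also call the
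decomposition theorem), nor the applications in \cite[Theorem 1.2.3]{L1}.

\subsection{The content of the paper}
Section \ref{S:compl} gives a criterion for $\A^\wedge_\f$ to be an endomorphism
algebra. In Subsection \ref{S:Q} we check it for $\U$, and in Subsection
\ref{S:dec} we deduce Theorem \ref{T:dec}. Theorem \ref{T:id} is proved in
Subsections \ref{S:ideals} and \ref{S:Goldie}.

In \cite{L1} the letter $\Walg$ first denotes an algebra defined by a
star-product, which is identified with $U(\g,e)$ in the course of the proof. Our
arguments do not involve that model. So that the theorems are covered in either
formulation, Subsection \ref{S:Fed} proves the identification independently.

\subsection{Notation and conventions}\label{S:not}
Algebras are associative and unital. A graded space is filtered by degree, and
subquotients and tensor products carry the induced filtrations. We often use
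the fact that a filtered map $\theta$ between spaces with exhaustive filtrations bounded
below is a filtered isomorphism as soon as $\gr\theta$ is bijective.

\begin{longtable}{p{2.3cm}p{12.3cm}}
$\Dim L$& the Gelfand--Kirillov dimension of a module $L$.\\
$\End_B(L)$& the endomorphism algebra of a $B$-module $L$, with the topology
of pointwise convergence ($L$ is discrete).\\
$\f^k$& the span of all products of $k$ elements of $\f$.\\
$\Goldie(\A)$& the Goldie rank of $\A$.\\
$\Id(\A)$& the set of two-sided ideals of $\A$.\\
$L^\f$& the space of vectors in $L$ killed by $\f$.\\
$\mult\J$& the length of $\K[\g^*]/\gr\J$ at the generic point of $\VA(\J)$, when
this variety is irreducible.\\
$\Pr(\A)$& the set of prime ideals meeting the center of $\A$ in codimension $1$.\\
$\VA(\J),\VA(\I)$& the zero sets of $\gr\J$ in $\g^*$ and of $\gr\I$ in $S$, for
$\J\in\Id(\U)$ and $\I\in\Id(\Walg)$. The filtrations are recalled in Subsection \ref{S:Q}.
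\end{longtable}

\section{Completions}\label{S:compl}
\subsection{Modules over unipotent groups}
Let $F$ be a unipotent group with Lie algebra $\f$. The map $\exp:\f\to F$ is
an isomorphism of varieties. A rational $F$-module is the same as an $\f$-module
in which each vector is killed by some $\f^k$. We let $F$ act on $\K[F]$ by left
translations. For a rational $F$-module $E$ and a vector space $B$, evaluation
at $1\in F$ gives the Frobenius reciprocity
\begin{equation}\label{e:Frob}
\Hom_F(E,\K[F]\otimes B)=\Hom_\K(E,B).
\end{equation}
The equivariant map corresponding to $\pi:E\to B$ sends $v$ to the function
$g\mapsto\pi(g^{-1}v)$.

\subsection{Completions as endomorphism algebras}
Let $\A,\f$ be as in Subsection \ref{S:main}. Then $\f$ is nilpotent, so it is the Lie algebra of a
unipotent group $F$. Put $R:=U(\f)$, $L:=\A/\A\f$ and $B:=L^\f=\End_\A(L)^{op}$.
The following is a double centralizer statement of the kind familiar from
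Morita theory.

\begin{Prop}\label{P:End}
Suppose that $\A$ is free as a right $R$-module and that $L\cong\K[F]\otimes B$ as
an $(R,B)$-bimodule. Then the action of $\A$ on $L$ extends to an isomorphism of
topological algebras $\A^\wedge_\f\to\End_B(L)$. It turns the projection
$\A^\wedge_\f\to L$ into evaluation at $1\in L$.
\end{Prop}
\begin{proof}
For a finite dimensional rational $F$-module $E$ consider the natural map
$$\alpha_E:\A\otimes_RE\longrightarrow\Hom_B(\Hom_R(E,L),L),\qquad
a\otimes v\mapsto\big(\varphi\mapsto a\varphi(v)\big).$$
The source is exact in $E$ because $\A$ is free over $R$. By (\ref{e:Frob}),
$\Hom_R(E,L)=E^*\otimes B$. So the target is naturally isomorphic to $E\otimes L$,
and is also exact in $E$. For the trivial module $E=\K$ the map $\alpha_E$ is the bijection
$L\to\Hom_B(B,L)$. Every $E$ is an iterated extension of trivial modules, so
$\alpha_E$ is always bijective, by the five lemma.

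Take $E=R/R\f^k$. Then $\Hom_R(E,L)$ is $L_k:=\{v\in L\mid\f^kv=0\}$, and we
have shown that the action map
$$\A/\A\f^k\longrightarrow\Hom_B(L_k,L)$$
is bijective. Since $L=\bigcup_kL_k$, in the limit we get a bijection
$\A^\wedge_\f\to\End_B(L)$. It is a homeomorphism, because each
$L_k\cong E^*\otimes B$ is finitely generated over $B$. It is multiplicative,
because it is so on the dense image of $\A$. The last claim is the case $k=1$.
\end{proof}

\begin{Ex}[Weyl algebra]\label{E:Weyl}
Let $\A=\W_V(\Walg)$ and $\f=\um$, so that $F$ is the additive group of $\m$. The
algebra $\W_V$ is free over $U(\um)$, and $\W_V/\W_V\um$ is the polynomial
representation $\K[\m]$, on which $\um$ acts by constant vector fields. Hence
$L=\K[\m]\otimes\Walg$ and $B=\Walg$, and Proposition \ref{P:End} gives
$\W_V(\Walg)^\wedge_{\um}=\End_\Walg(\K[\m]\otimes\Walg)$.
\end{Ex}

\section{Application to $W$-algebras}
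\subsection{The bimodule $Q$}\label{S:Q}
Assigning degree $i+2$ to $\g(i)$ defines the {\it Kazhdan} filtration
$\F_\bullet\U$ and a grading on $\gr\U=\K[\g^*]$. This grading comes from the
$\K^\times$-action $t.\alpha=t^{-2}\gamma(t)\alpha$ on $\g^*$, where $\gamma(t)\in G$ acts on
$\g(i)$ by $t^i$. The action fixes $\chi$ and preserves the affine subspaces
$$S\subset Y:=\chi+\m^\perp.$$
The ideal $I(Y)$ of $Y$ is generated by $\m'$, and $\gr Q=\K[Y]$ by the PBW theorem.
Since $\m$ contains $\g(i)$ for $i\leqslant-2$, the polynomial algebras $\K[Y]$ and
$\K[S]$ have generators of positive degree, and $\F_{-1}Q=0$.

Fix a basis $\xi_i\in\g(-d_i)$ of $\m$, and let $x_i$ be the corresponding
exponential coordinates on $M$. We let $t\in\K^\times$ act on $M$ by conjugation by
$\gamma(t)$. Then $x_i$ has degree $d_i>0$.

\begin{Lem}[{\cite{Ko}, \cite{GG}}]\label{L:MS}
The action map $M\times S\to Y$ is a $\K^\times$-equivariant isomorphism.
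\end{Lem}
\begin{proof}
The map is defined because $\chi|_\m$ is $M$-invariant, and it is clearly equivariant.
Since $\m$ is lagrangian in $V$, the map $\xi\mapsto\xi\chi$ identifies $\m$ with
$(V/\m)^*=\m^\perp/V^\perp$. So the differential $\m\oplus V^\perp\to\m^\perp$ at
$(1,\chi)$ is bijective. By the graded Nakayama lemma,
$\K[Y]\to\K[M]\otimes\K[S]$ is onto. A surjection between polynomial algebras in the
same number of variables is an isomorphism.
\end{proof}

From now on we write $\K[Y]=\K[M]\otimes\K[S]$, so that $\K[Y]^M=\K[S]$. The
next proposition is essentially contained in \cite{P1}, \cite{Sk}, \cite{GG}. The proof combines
the lemma with Skryabin's idea of mapping $Q$ to a coinduced module.

\begin{Prop}\label{P:Q}
We have $\gr\Walg=\K[S]$. There is an $M$-submodule $P\subset Q$ containing $1$
and an isomorphism $P\cong\K[M]$ of filtered $M$-modules sending $1$ to $1$, such
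that the multiplication $P\otimes\Walg\to Q$ is a filtered isomorphism.
\end{Prop}
\begin{proof}
Choose any filtered linear map $\pi:Q\to\K[S]$ such that $\gr\pi$ is the
restriction $\K[Y]\to\K[S]$. By (\ref{e:Frob}) it gives the $M$-equivariant map
$$\theta:Q\to\K[M]\otimes\K[S],\qquad
\theta(q)=(\id\otimes\pi)\exp\Big(-\sum_ix_i\otimes\ad\xi_i\Big)(1\otimes q).$$
The operator $\ad\xi_i$ lowers the filtration of $Q$ by $d_i=\deg x_i$, and the induced
operator of degree $-d_i$ on $\K[Y]$ is the usual action of $\xi_i$. So $\theta$ is filtered, and
$\gr\theta$ is the pullback along $M\times S\to Y$. By Lemma \ref{L:MS}, $\theta$
is a filtered isomorphism.

Taking $M$-invariants, we get $\Walg=\theta^{-1}(1\otimes\K[S])$, hence
$\gr\Walg=\K[S]$. Put $P:=\theta^{-1}(\K[M]\otimes1)$ and note that $\theta(1)=1$. The
associated graded of the multiplication $P\otimes\Walg\to Q$ is the multiplication
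$\K[M]\otimes\K[S]\to\K[Y]$, which is bijective.
\end{proof}

\subsection{Decomposition theorem}\label{S:dec}
\begin{proof}[Proof of Theorem \ref{T:dec}]
The algebra $\U$ is free over $U(\m')$ by the PBW theorem, and
$Q\cong\K[M]\otimes\Walg$ as a $(U(\m'),\Walg)$-bimodule by Proposition \ref{P:Q}. So
Proposition \ref{P:End} gives the first equality in (\ref{e:plan}). The second
is Example \ref{E:Weyl}. On both sides the kernel mentioned in the theorem is the
annihilator of $1\otimes1$. The map
$$\exp^*\otimes\id:\K[M]\otimes\Walg\to\K[\m]\otimes\Walg$$
is an isomorphism of right $\Walg$-modules that sends $1\otimes1$ to $1\otimes 1$. Conjugation by it is
the required $\Phi$.
\end{proof}

\subsection{Correspondence between ideals}\label{S:ideals}
We identify $Q$ with $P\otimes\Walg$. For $\I\in\Id(\Walg)$ and $\J\in\Id(\U)$ put
$$\I^\dagger:=\Ann_\U(Q/Q\I),\qquad\J_\dagger:=\J Q\cap\Walg.$$
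The space $\J_\dagger$ is a two-sided ideal because $\J Q$ is a sub-bimodule. By
(\ref{e:plan}), $\U$ is dense in $\End_\Walg(Q)$. Therefore $\J Q$ is stable under
$\End_\K(P)\otimes1$, which means that
\begin{equation}\label{e:JQ}
\J Q=P\otimes\J_\dagger=Q\J_\dagger.
\end{equation}
Since $Q\I=P\otimes\I$ and $\J_1\J_2Q=Q(\J_1)_\dagger(\J_2)_\dagger$, we get
\begin{equation}\label{e:adj}
\J\subset\I^\dagger\iff\J_\dagger\subset\I,\qquad\qquad
(\J_1\J_2)_\dagger=(\J_1)_\dagger(\J_2)_\dagger.
\end{equation}
In particular, $(\I^\dagger)_\dagger\subset\I$ and
$\I_1^\dagger\I_2^\dagger\subset(\I_1\I_2)^\dagger$.

\begin{proof}[Proof of assertions (i)--(iv) of Theorem \ref{T:id}]
Assertion (i) follows from (\ref{e:adj}). By (\ref{e:JQ}), the submodule
$\J\Sk(N)$ of $\Sk(N)=P\otimes N$ is $P\otimes\J_\dagger N$. So $\J$ kills $\Sk(N)$
exactly when $\J\subset(\Ann N)^\dagger$, which is (ii). An element $z\in\Centr$ acts on
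$Q$ as right multiplication by the central element $\iota(z)$. Hence
$\I^\dagger\cap\Centr=\iota^{-1}(\I)$, which gives (iii).

Let $\I\in\Pr(\Walg)$. Then $\iota^{-1}(\I)$ has codimension $1$ in $\Centr$. If
$\J_1\J_2\subset\I^\dagger$, then $(\J_1)_\dagger(\J_2)_\dagger\subset\I$. So some
$(\J_i)_\dagger$ lies in $\I$, and $\J_i\subset\I^\dagger$. This proves (iv).
\end{proof}

For the other assertions we need to know $\gr\J_\dagger$. On each eigenspace of $\ad h'$
in $\U$ the Kazhdan and PBW filtrations differ only by a renumbering. So they give
the same ideal $\gr\J$, and this ideal is $G$-stable. We start with some standard
consequences of transversality.

\begin{Lem}\label{L:flat}
Let $J\subset\K[\g^*]$ be a $G$-stable ideal and $Z$ the subscheme it defines.
\begin{enumerate}
\item $J\cap I(Y)=J\,I(Y)$.
\item For an orbit $\Orb\subset\g^*$, the intersection $\Orb\cap S$ is empty or has
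dimension $\dim\Orb-\dim G\chi$.
\item If $Z_{red}=\overline{G\chi}$, then the scheme $Z\cap S$ is supported at
$\chi$, and its length is the length of $Z$ at the generic point.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $T$ be $S$ or $Y$. The set of $y\in T$ with $\g y+T_yT=\g^*$ is open,
$\K^\times$-stable and contains $\chi$. As $\K^\times$ contracts $T$ to $\chi$, this set is
all of $T$. So the action map $\mu:G\times T\to\g^*$ is smooth.

For $T=Y$, flatness shows that $\mu^*J\to\K[G\times Y]$ is injective. The
$G$-action on $J$ identifies this map with the tensor product of $\K[G]$ and
$J/JI(Y)\to\K[Y]$. This gives (1).

For $T=S$ we have $\mu^{-1}(\Orb)=G\times(\Orb\cap S)$, which gives (2). In
(3) the set $Z\cap S$ is finite by (2), and $\K^\times$-stable, so it is
$\{\chi\}$. Finally, $G\times(Z\cap S)=\mu^{-1}(Z)\to Z$ is smooth, and smooth
morphisms preserve lengths at generic points.
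\end{proof}

The next statement is \cite[Proposition 3.4.2]{L1}. The idea of deriving it from
transversality is taken from \cite{Gi}.

\begin{Prop}\label{P:gr}
The ideal $\gr\J_\dagger$ is the image of $\gr\J$ in $\K[S]$. In particular,
$\VA(\J_\dagger)=\VA(\J)\cap S$.
\end{Prop}
\begin{proof}
By (\ref{e:JQ}), $\gr(\J Q)=\K[M]\otimes\gr\J_\dagger$, and this restricts to
$\gr\J_\dagger$ on $S$. So it is enough to show that $\gr(\J Q)$ is the image of $\gr\J$ in
$\K[Y]$. Now $\J Q$ is the image of $\J$ in $Q$, so we must lift an element
$q\in\J Q$ of degree exactly $k$ to $\J\cap\F_k\U$.

Take a lift $a\in\J\cap\F_l\U$ with $l$ minimal, and suppose that $l>k$. Then the
symbol of $a$ lies in $\gr\J\cap I(Y)$, which is $(\gr\J)\m'$ by Lemma \ref{L:flat}(1).
So it is also the symbol of some $b\in\J\m'\cap\F_l\U$. Then $a-b$ is a lift of $q$ in
$\J\cap\F_{l-1}\U$, a contradiction.
\end{proof}

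The following lemma is a consequence of the description of the Poisson structure on $S$ in
\cite[Section 3]{GG}. We include the argument.

\begin{Lem}\label{L:Pois}
If $\I\in\Id(\Walg)$ and $\VA(\I)$ meets an orbit $\Orb$, then
$\dim\VA(\I)\geqslant\dim\Orb-\dim G\chi$.
\end{Lem}
\begin{proof}
The commutator in $\Walg$ induces a Poisson bracket of degree $-2$ on $\K[Y]^M$,
for which $\gr\I$ is a Poisson ideal. The bracket is computed by extending functions
to $\g^*$ in any way, taking their bracket there, and restricting to $Y$. At
$s\in\Orb\cap S$ the differentials of such extensions fill the annihilator of $\m s$
in $\g$. This is the orthogonal complement of $\m$ for the form
$\langle s,[\cdot,\cdot]\rangle$, which has rank $\dim\Orb$. The subspace $\m$ is
isotropic, and it meets the kernel of the form trivially by Lemma \ref{L:MS}. So
the bracket on $S$ has rank $\dim\Orb-2\dim\m$ at $s$.

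If $s\in\VA(\I)$, then by semicontinuity the rank is at least as large at some smooth point of
$\VA(\I)$. Hamiltonian vector fields preserve $\gr\I$ and hence its radical, so they are
tangent to $\VA(\I)$ at that point.
\end{proof}

We also use three general facts, as does \cite{L1}.
\begin{itemize}
\item[(A)] An ideal $\J\in\Pr(\U)$ is primitive \cite[7.3]{Ja}, so $\VA(\J)$ is the closure
of one of the finitely many nilpotent orbits \cite{Jo}.
\item[(B)] $\dim\VA(\Ann L)\leqslant2\Dim L$ for a finitely generated $\U$-module $L$
\cite[10.7]{Ja}.
\item[(C)] If $\I\subsetneq\I'$ are ideals of $\U$ or of $\Walg$ and $\I$ is prime, then
$\dim\VA(\I')<\dim\VA(\I)$ \cite[3.6]{BK}. (Note that $\Walg$ is Noetherian by
Proposition \ref{P:Q}.)
\end{itemize}
The dimension counts below follow \cite{L1} and, for (vi),
\cite[Theorem 3.1]{P2}.

\begin{proof}[Proof of assertions (v), (vi)]
Since $(\I^\dagger)_\dagger\subset\I$, Proposition \ref{P:gr} gives
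$\VA(\I)\subset\VA(\I^\dagger)$. The latter set is closed and $G$-stable. If $\I$ is
proper, then $\chi\in\VA(\I)$, because the grading on $\K[S]$ is positive. This proves (v).

Let $\I$ be proper of finite codimension, so that $\VA(\I)=\{\chi\}$. The cyclic
$\U$-module $Q/Q\I$ has associated graded $\K[M]\otimes\gr(\Walg/\I)$, and
$\g\subset\F_c\U$ for some $c$. Hence $\Dim Q/Q\I\leqslant\dim\m$, and
$\dim\VA(\I^\dagger)\leqslant\dim G\chi$ by (B). If $\I$ is prime, then $\Walg/\I$ is a
matrix algebra, so $\I\in\Pr(\Walg)$. In this case (iv), (v) and (A) give
$\VA(\I^\dagger)=\overline{G\chi}$. In general $\I$ contains a product
$\I_1\cdots\I_r$ of primes of finite codimension. Then
$\I^\dagger\supset\I_1^\dagger\cdots\I_r^\dagger$, so
$\VA(\I^\dagger)\subset\overline{G\chi}$.
\end{proof}

\begin{proof}[Proof of assertions (vii), (viii)]
Write $\VA(\J)=\overline\Orb$ and $d:=\dim\Orb-\dim G\chi$. By (\ref{e:adj}), every ideal $\I$ with
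$\I^\dagger=\J$ contains $\J_\dagger$. So let $\I\supset\J_\dagger$ be prime. Then
$\VA(\I)\subset\overline\Orb\cap S$. By Lemmas \ref{L:flat}(2) and \ref{L:Pois},
$\dim\VA(\I)\leqslant d$, with equality if and only if $\VA(\I)$ meets $\Orb$. In the case of
equality $\I$ is minimal over $\J_\dagger$, by (C).

If $\I$ is admissible and $\I^\dagger=\J$, then $\overline{G\VA(\I)}=\overline\Orb$,
so $\VA(\I)$ meets $\Orb$. Conversely, suppose that $\VA(\I)$ meets $\Orb$. Since
$\J\subset\I^\dagger$, we have
$$\overline\Orb\subset\overline{G\VA(\I)}\subset\VA(\I^\dagger)\subset\VA(\J)=\overline\Orb.$$
So $\I$ is admissible, and $\I^\dagger=\J$ by (C). There are finitely many minimal
primes over $\J_\dagger$, and (vii) follows.

If $\Orb=G\chi$, then Proposition \ref{P:gr} and Lemma \ref{L:flat}(3) give
\begin{equation}\label{e:mult}
\codim_\Walg\J_\dagger=\mult\J.
\end{equation}
Thus $\J_\dagger$ is proper and of finite codimension. So primes over it exist, and each of them is
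minimal over it, has finite codimension and lies in $\Pr(\Walg)$. As $d=0$, (viii) follows from (vii).
\end{proof}

\subsection{Goldie ranks}\label{S:Goldie}
The idea of working with locally finite endomorphisms of a Whittaker module goes
back to M\oe glin's study of completely prime ideals \cite{Mo}. Let
$D\subset\End_\K(\K[M])$ be the algebra of operators killed by some power of $\ad\m$.

\begin{Lem}\label{L:D}
The algebra $D$ is a Noetherian domain.
\end{Lem}
\begin{proof}
The space $D$ is a rational $M$-module with a compatible action of $\K[M]$ by left
multiplication. For any such module the multiplication $\K[M]\otimes D^M\to D$ is
bijective (the fundamental theorem on Hopf modules, \cite[Theorem 4.1.1]{Sw}).

Grade $R:=U(\m)$ by $\deg\xi_i=d_i$, and let it act on $\K[M]$ by left-invariant
differential operators. The pairing $(r,\varphi)\mapsto(r\varphi)(1)$ makes $R_j$ dual to
$\K[M]_j$. So (\ref{e:Frob}) gives $D^M=\End_M(\K[M])=\widehat R:=\prod_jR_j$. This algebra is
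complete for a descending filtration with associated graded $R$, so it is a
Noetherian domain.

By the Leibniz rule, $[\widehat R,\varphi]\subset\K[M]_{<j}\widehat R$ for
$\varphi\in\K[M]_j$. Hence the spaces $\K[M]_{\leqslant j}\widehat R$, $j\geqslant0$, form an
algebra filtration of $D$, and $\gr D$ is the ring of polynomials over $\widehat R$ in the central
variables $x_i$. This is a Noetherian domain, and therefore so is $D$.
\end{proof}

The next inequality is \cite[Proposition 3.4.6]{L1}. Premet \cite{P3} later showed that
the Goldie rank even divides $n$.

\begin{Prop}\label{P:Gold}
If $\Walg/\I\cong\Mat_n(\K)$, then $\Goldie(\U/\I^\dagger)\leqslant n$.
\end{Prop}
\begin{proof}
By (ii), $\A:=\U/\I^\dagger$ acts faithfully on $\Sk(\K^n)$, which is $\K[M]^{\oplus n}$ as an
$\m'$-module. Each element of $\U$ is killed by a power of $\ad\m'$. So $\A$ embeds in
$\Mat_n(D)$, and hence in $\Mat_n(\Delta)$, where $\Delta$ is the skew field of fractions of $D$.

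Let $r=\Goldie(\A)$. The simple Artinian ring of fractions of $\A$ has a chain of left
ideals $L_0\subsetneq\ldots\subsetneq L_r$, and their right annihilators strictly
decrease. Clearing denominators, we see that the right annihilators of the sets
$L_i\cap\A$ in $\A$ strictly decrease. Then so do their right annihilators in
$\Mat_n(\Delta)$. This ring has length $n$ as a right module over itself, so $r\leqslant n$.
\end{proof}

\begin{proof}[Proof of assertion (ix)]
The ideals $\I_j$ are distinct maximal ideals containing $\J_\dagger$. So the first
inequality follows from (\ref{e:mult}) and the Chinese remainder theorem. The
second follows from Proposition \ref{P:Gold}.
\end{proof}

\subsection{Comparison with the star-product definition}\label{S:Fed}
Nothing above depends on this subsection. Let $X:=G\times S$, a symplectic subvariety of
$T^*G=G\times\g^*$. The group $G$ acts on it by left translations, and $\K^\times$ acts by
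$t.(g,s)=(g\gamma(t)^{-1},t.s)$. Call a star-product
$\varphi*\psi=\sum_iD_i(\varphi,\psi)\nu^i$ on $\K[X]$ {\it equivariant} if each $D_i$ is
$G$-equivariant of degree $-2i$. Then $\sum_iD_i$ is a filtered product on
$\K[X]^G=\K[S]$, and we denote the resulting algebra by $\Walg_*$. The algebra defined in
\cite[Subsection 3.1]{L1} is $\Walg_*$ for an equivariant Fedosov star-product, with $\nu=\hbar^2$.

\begin{Prop}
For any equivariant star-product, $\Walg_*\cong U(\g,e)$ as filtered algebras.
\end{Prop}
\begin{proof}
We carry out the plan suggested in \cite[Remark 3.1.4]{L1}. The second step is the
classical uniqueness argument for star-products, see \cite{GR}.

{\it Step 1: the claim holds for one star-product.} Let $\D(G)=\K[G]\otimes\U$ be the
algebra of differential operators on $G$. Filter it using the Kazhdan filtration on $\U$ and
the grading of $\K[G]$ by $\ad h'$. Put $\widetilde Q:=\D(G)/\D(G)\m'=\K[G]\otimes Q$. Its
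filtration is bounded below on each isotypic component for left translations.
The map $M\times X\to G\times Y$, $(m,g,s)\mapsto(gm^{-1},ms)$, is an isomorphism by
Lemma \ref{L:MS}. So the proof of Proposition \ref{P:Q} shows that
$\id\otimes\pi:\widetilde Q^M\to\K[X]$ is a $G$-equivariant filtered isomorphism. Use it to transport
the product of $\widetilde Q^M$ to $\K[X]$.

Right translation by $\gamma(-1)$ is an automorphism of $\widetilde Q^M$ that acts by
$(-1)^k$ in degree $k$ of the associated graded. Choose $\pi$ to commute with $\gamma(-1)$.
Then the transported product has the form $\sum_iD_i$ with $D_i$ of degree $-2i$. Here $D_0$ is the
usual product, and the skew part of $D_1$ is the Poisson bracket of the Hamiltonian
reduction $(G\times Y)/M=X$ of $T^*G$. This gives an equivariant star-product with
$\Walg_*\cong(\widetilde Q^M)^G=U(\g,e)$.

{\it Step 2: any two equivariant star-products $*,*'$ give isomorphic algebras.} Suppose that
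$D_i=D_i'$ for $i<k$, where $k\geqslant1$. Then $C:=D_k-D_k'$ is a Hochschild cocycle, so its skew
part is a bivector field $\beta$. If $k=1$, then $\beta=0$. If $k>1$, the Jacobi identities for
the two commutators at order $\nu^{k+1}$ say that the $2$-form corresponding to $\beta$ is
closed. Since $H^2_{DR}(X)=H^2(\g)=0$, the field $\beta$ is the Lie derivative of the Poisson
bivector along a vector field $v$. By reductivity we may take $v$ to be $G$-invariant of degree
$2-2k$. Conjugating $*$ by $\exp(\pm\nu^{k-1}v)$, with the appropriate sign, leaves $D_i$
unchanged for $i<k$ and makes $\beta$ zero.

Now $C$ is symmetric, so it defines a commutative square-zero extension $E$ of
$\K[X]$. This extension splits because $X$ is smooth. A splitting is determined by its
restriction to a finite dimensional $G\times\K^\times$-stable generating subspace $E_0\subset\K[X]$. So
the splittings form a stable affine subspace of the rational module $\Hom_\K(E_0,E)$,
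and one of them is invariant. Thus $C$ is the coboundary of a $G$-equivariant map
$T$ of degree $-2k$, and conjugation by $\id\pm\nu^kT$ gives $D_k=D'_k$.

The composition of these transformations converges $\nu$-adically to an equivalence
$\id+\sum_{i>0}T_i\nu^i$ between $*$ and $*'$, with $T_i$ equivariant under $G$ and of degree $-2i$. On the
positively graded algebra $\K[S]$ the sum $\id+\sum_iT_i$ is locally finite. It is a
filtered isomorphism $\Walg_*\to\Walg_{*'}$.
\end{proof}

\end{document}
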